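# Matrix Completion without Regularization Has Spurious Local Minima: A Sharp Row-Norm Threshold

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, we study the factorized least-squares formulation of positive semidefinite matrix completion under uniform random sampling. The known guarantees of a benign landscape use a penalty on long rows of the factor, and our goal is to decide whether this penalty is necessary. We first show that it is. For incoherent and well-conditioned matrices of any fixed rank, the unregularized problem can have spurious local minima with high probability, even if 99% of the entries are observed. We then find exactly how large the radius of the penalty may be. For an $n\times n$ matrix with smallest nonzero eigenvalue $\sigma$ and sampling rate $p$, the critical squared radius is $\sigma\log\frac1{1-p}/(2\log np)$. Below it, every approximate second-order critical point is close to the ground truth, also under noise. Above it, this property fails for every incoherent and well-conditioned ground truth.

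## 1 Introduction

Matrix completion asks for a low-rank matrix given a subset of its entries, and it is a basic model in collaborative filtering, clustering and kernel approximation. Let $M^*\succeq0$ be an $n\times n$ matrix of rank $r$. Each pair $(i,j)$ with $i\le j$ is observed independently with probability $p$, and $\Omega$ is the resulting symmetric set of positions. The observed values are those of $M^*+N$, where $N$ is a symmetric noise matrix. The Burer–Monteiro approach applies local search to

$$\min_{X\in\mathbb R^{n\times k}} f(X)=\frac1{4p}\sum_{(i,j)\in\Omega}(XX^T-M^*-N)_{ij}^2. \tag{1}$$

The search rank is $k=r$ unless stated otherwise.

The well-known statement that matrix completion has no spurious (non-global) local minimum concerns a different problem, namely

$$\min_X F_\alpha(X)=f(X)+R(X),\qquad R(X)=\lambda\sum_{i=1}^n(\|x_i\|-\alpha)_+^4, \tag{2}$$

where $x_i$ is the $i$-th row of $X$. Local search usually succeeds without $R$, which suggests that the penalty might be an artifact of the analysis. We show that it is not, and we determine the radius $\alpha$ at which it stops working.

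### 1.1 Related Works

Recovery guarantees for matrix completion rely on the following condition of Candès and Recht (2009).

**Definition 1.** Let $M^*=U\Sigma U^T$ be a compact eigendecomposition, with $U\in\mathbb R^{n\times r}$. The matrix $M^*$ is *$\mu$-incoherent* if every row of $U$ has squared norm at most $\mu r/n$.

Ge, Lee and Ma (2016) proved the first global landscape result for (2). Later work gave the following form.

**Theorem 1** (Ge, Jin and Zheng 2017; Chen and Li 2019). *Fix $r$, $\mu$ and the condition number of $M^*$, and let $N=0$. If $np\ge C\log n$, then for a suitable $\alpha^2$ of order $\|M^*\|_2/n$ and a suitable $\lambda$, with high probability every local minimizer of (2) satisfies $XX^T=M^*$.*

For the unregularized problem, the positive results follow particular trajectories. They cover spectral initialization (Ma, Wang, Chi and Chen 2020), small random initialization (Kim and Chung 2023; Ma and Fattahi 2024), and Riemannian methods with a multiscale initialization (Cai, Lu and You 2026).

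The closest negative result is that of Yalçın, Zhang, Lavaei and Sojoudi (2022). They obtain exponentially many spurious solutions, also with the help of independent sets, but for specially designed sampling patterns. A factor concentrated on one variable is also familiar in factor analysis as a Heywood case. To our knowledge, it has remained open whether (1) is benign under the random model of Theorem 1.

Sharp answers are available under the restricted isometry property (RIP). Zhang, Sojoudi and Lavaei (2019) and Zhang (2021) fix a candidate point and treat the measurement operator as the unknown, using the fact that the optimality conditions are linear in its Gram operator. Ma, Bi, Lavaei and Sojoudi (2022) extend this idea to noise and approximate critical points. Recent landscape results cover nuclear-norm penalties (McRae and Zhang 2026) and rank-one measurements (McRae 2026).

We borrow from Ma, Bi, Lavaei and Sojoudi this worst-case-operator viewpoint, their rank-one test direction, and their case split by the smallest singular value. Entry sampling does not satisfy RIP, and its operator is random and cannot be chosen. The new step is to determine on which matrices the random operator behaves like the worst-case one.

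### 1.2 Notations

We write $\|\cdot\|_F$ and $\|\cdot\|_2$ for the Frobenius and spectral norms, $\|\cdot\|_{2,\infty}$ for the largest row norm, and $\circ$ for the entrywise product. The operator $\mathcal H$ sets the entries outside $\Omega$ to zero and divides the others by $p$, and $\mathcal I$ is the identity operator. Let $\langle B,B'\rangle_\Omega=\langle\mathcal H(B),B'\rangle$ and $\|B\|_\Omega^2=\langle B,B\rangle_\Omega$.

Indices $i,j$ are *neighbors*, written $i\sim j$, if $(i,j)\in\Omega$. A set $S$ is *unobserved* if $\Omega\cap(S\times S)=\emptyset$. Its indicator vector is $\mathbf 1_S$. "With high probability" (w.h.p.) means with probability tending to one as $n\to\infty$. Constants $C$ and terms $o(1)$ may depend on the parameters fixed below, but never on $X$ or $N$.

## 2 Main Results

Fix $r,k,\mu,\kappa$, $\beta\in(0,1)$ and $c>0$. Throughout, $M^*$ is deterministic and $\mu$-incoherent, its smallest nonzero eigenvalue is $\sigma$, and $\|M^*\|_2\le\kappa\sigma$. We assume

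$$\frac{C_0\log n}{n}\le p\le1-\beta,$$

where $C_0$ is sufficiently large in terms of the fixed parameters. Define

$$d=np,\qquad b=\log\frac1{1-p},\qquad a=\frac{2\log d}{b},\qquad \alpha^2=\frac{c\,\sigma}{a},\qquad\lambda=\frac{\sigma}{\alpha^2}. \tag{3}$$

The number $a$ is the asymptotic size of the largest unobserved set. We will show that the landscape changes at $c=1$.

**Definition 2.** The matrix $M^*$ is *split* if $M^*=ZZ^T+\sigma uu^T$, where $u$ is a unit vector supported on a set $J$ with $|J|\le(1-\beta)n$, and $Z\in\mathbb R^{n\times(r-1)}$ has zero rows on $J$ and satisfies $Z^TZ\succeq(1+\beta)\sigma I_{r-1}$.

For $r\ge2$, block-diagonal matrices with $r$ constant blocks of equal size give split matrices with $\mu=1$ and condition number arbitrarily close to one. For $r=1$, the definition asks that a $\beta$ fraction of the rows be zero.

**Theorem 2.** *Let $M^*$ be split, $N=0$, $k\ge r$ and $c>1$. W.h.p., problem (1) has a local minimizer $\hat X\in\mathbb R^{n\times k}$ with*

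$$f(\hat X)=\left(\tfrac14+o(1)\right)\sigma^2,\quad \|\hat X\hat X^T-M^*\|_F\ge\sigma,\quad\|\hat X\|_F^2\le C\sigma,\quad \|\hat X\|_{2,\infty}<\alpha .$$

*It is also a spurious local minimizer of (2), whatever the weight $\lambda\ge0$.*

Since $\min f=0$, Theorem 1 is false without the penalty. Neither dense sampling nor a fixed amount of overparameterization repairs it. Local minimizers of analytic functions are Lyapunov stable for the gradient flow (Absil and Kurdyka 2006), so the flow fails from an open set of initial points.

The next result shows that the row norm in Theorem 2 is the smallest possible.

**Theorem 3.** *Let $k=r$ and $c<1$. There are constants $\delta,C>0$ such that the following holds w.h.p. For every $N$ with $\nu:=\|\mathcal H(N)\|_2\le\delta\sigma$ and every $X$ with*

$$\|\nabla F_\alpha(X)\|_F\le\delta\sigma^{3/2},\qquad\nabla^2F_\alpha(X)\succeq-\delta\sigma I,$$

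*we have*

$$\|XX^T-M^*\|_F\le C\left(\nu+\sigma^{-1/2}\|\nabla F_\alpha(X)\|_F\right).$$

This is the strict saddle property. For $N=0$, it implies that every second-order critical point of (2) recovers $M^*$. The squared radius is larger than in Theorem 1 by a factor of order $np/\log(np)$.

The gradient and Hessian of $R$ vanish when $\|X\|_{2,\infty}\le\alpha$. Hence Theorem 3 also applies to the unregularized problem (1) on that region.

Theorem 2 concerns a particular family of matrices. Our last result shows that the threshold in Theorem 3 is sharp for every ground truth.

**Theorem 4.** *Let $k=r$, $N=0$ and $c>1$, and let $M^*$ be any matrix satisfying the standing assumptions. W.h.p., there is $\hat X$ with $\|\hat X\|_{2,\infty}<\alpha$ such that*

$$\|\nabla f(\hat X)\|_F=o(\sigma^{3/2}),\qquad\nabla^2f(\hat X)\succeq-o(\sigma)I,\qquad\|\hat X\hat X^T-M^*\|_F\ge\sigma .$$

Table 1 places these results next to the earlier ones.

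| Result | Sampling | Squared radius | Conclusion |
|---|---|---|---|
| Theorem 1 | random | order $\sigma/n$ | benign |
| Yalçın et al. (2022) | designed | not applicable | spurious minima |
| Theorem 2 | random | $c\sigma/a$ with $c>1$, or no penalty | spurious minima for split $M^*$ |
| Theorem 3 | random | $c\sigma/a$ with $c<1$ | strict saddle for every $M^*$ |
| Theorem 4 | random | $c\sigma/a$ with $c>1$, or no penalty | Theorem 3 fails for every $M^*$ |

*Table 1: Landscape results for matrix completion.*

## 3 Proofs of Main Results

By scaling, we take $\sigma=1$. With $E=XX^T-M^*$,

$$\nabla f(X)=\mathcal H(E-N)X,\qquad\nabla^2f(X)[V,V]=\langle E-N,VV^T\rangle_\Omega+\tfrac12\|XV^T+VX^T\|_\Omega^2 .$$

Both expressions are linear in $\mathcal H$. The following calculation, which is only motivation, identifies the worst-case operator. Let $M^*=uu^T$ and $x=su+y$ with $y\perp u$. Suppose that $\mathcal H$ preserves all inner products involving a factor $u$, while $q=\|yy^T\|_\Omega^2\ge0$ is arbitrary. Then

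$$4f=(s^2-1)^2+2s^2\|y\|^2+q.$$

Stationarity under scaling of $y$ gives $s^2\|y\|^2+q=0$. A spurious second-order critical point must therefore have $s=0$, $q=0$ and $\|y\|^2\ge1$. Thus it places unit mass on an unobserved set, which has at most about $a$ elements.

We first collect some standard estimates. Let $\rho=\sqrt{\mu r/n}$ and $W_{ij}=p^{-1}\mathbf 1\{i\sim j\}-1$, so that $(\mathcal H-\mathcal I)(B)=W\circ B$. Inequality (4) below appears in Chen and Li (2019), following Bhojanapalli and Jain (2014).

**Lemma 1.** *Fix $\eta\in(0,1/4]$. W.h.p., $\|W\|_2\le C\sqrt{n/p}$, and for all matrices of compatible sizes,*

$$|\langle(\mathcal H-\mathcal I)(B_1B_2^T),B_3B_4^T\rangle|\le\|W\|_2\Big(\sum_i\|b_{1i}\|^2\|b_{3i}\|^2\Big)^{1/2}\Big(\sum_i\|b_{2i}\|^2\|b_{4i}\|^2\Big)^{1/2}, \tag{4}$$

$$\|(\mathcal H-\mathcal I)(UDU^T)\|_2\le Cd^{-1/2}\|D\|_2, \tag{5}$$

$$|\langle(\mathcal H-\mathcal I)(KU^T),UK^T\rangle|\le Cd^{-1/2}\|K\|_F^2, \tag{6}$$

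$$(1-\eta)\|K\|_F^2\le\|KU^T\|_\Omega^2\le(1+\eta)\|K\|_F^2. \tag{7}$$

*Here $b_{\ell i}$ is the $i$-th row of $B_\ell$.*

*Proof.* The bound on $\|W\|_2$ holds whenever $np\ge\log n$ (Lei and Rinaldo 2015, Theorem 5.2). The diagonal contributes at most $1/p$. The inner product in (4) equals $\sum_{i,j}W_{ij}\langle b_{1i}\otimes b_{3i},b_{2j}\otimes b_{4j}\rangle$, which proves (4). Since $\|W\|_2\rho^2\le Cd^{-1/2}$, (5) and (6) follow.

For (7), we use the matrix Chernoff inequality (Tropp 2012). Consider a sum of independent positive semidefinite $r\times r$ matrices of norm at most $L$, whose mean has extreme eigenvalues $\lambda_-\le\lambda_+$. Its spectrum lies in $[(1-\eta)\lambda_-,(1+\eta)\lambda_+]$ except with probability $2re^{-\eta^2\lambda_-/(3L)}$. Apply this for each $i$ to $p^{-1}\sum_{j\sim i}U_jU_j^T$, where $U_j$ is the $j$-th row of $U$. The mean is $I_r$, and $L=\mu r/d$. ∎

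Since $p\le b\le p/\beta$, we also have

$$2\beta\log d\le ap\le2\log d,\qquad\rho/\alpha=o(1),\qquad\|W\|_2\,\rho\,\alpha\le C(ap)^{-1/2}=o(1). \tag{8}$$

**Lemma 2** (Frieze 1990; Janson, Łuczak and Ruciński 2000, Chapter 7). *If $mp\to\infty$ and $p\le1-\beta$, then w.h.p. the independence number of the random graph $G(m,p)$ is $(2+o(1))\log(mp)/b$.*

The next two lemmas are the probabilistic core of the paper. Their proofs are given in Appendices A and B. The first provides a nearly maximum unobserved set that reaches every index of a prescribed set.

**Lemma 3.** *Fix $\beta'>0$ and $\eta\in(0,1/10]$. Let $I,J$ be disjoint deterministic index sets with $|I|\ge\beta'n$. W.h.p., there is an unobserved set $S\subset I$ with $|S|\le a$ such that every $j\in J$ has a neighbor in $S$, and all but $o(n/\log d)$ indices $j\in J$ have at least $(1-\eta)ap$ neighbors in $S$.*

The second says that a low-rank matrix cannot hide more mass from $\Omega$ than unobserved sets allow.

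**Lemma 4.** *Fix $\eta\in(0,1]$. There is $c_\eta>0$ such that w.h.p. every $Y\in\mathbb R^{n\times r}$ with*

$$\|YY^T\|_F^2\ge(1+\eta)\,a\,\|Y\|_{2,\infty}^2\|Y\|_F^2$$

*satisfies $\|YY^T\|_\Omega^2\ge c_\eta\|Y\|_F^4$.*

**Proof of Theorem 2.** Let $I$ be the complement of $J$, and let $t=k-r+1$. Choose $c_1\in(1,c)$ and $\eta\le1/10$ with $(1-2\eta)(1-\eta)c_1>1$.

The rows of $Z$ satisfy $\|z_i\|^2\le\kappa\rho^2$. We can therefore fix $I'\subset I$, of size a small constant times $n$, such that $\sum_{i\in I\setminus I'}z_iz_i^T\succeq(1+\beta/2)I_{r-1}$. By the matrix Chernoff inequality, w.h.p.

$$\frac1p\sum_{i\in I\setminus I',\ i\sim j}z_iz_i^T\succeq(1+\beta/4)I_{r-1}\qquad\text{for all }j\in J. \tag{9}$$

Divide $I'$ into $t$ nearly equal parts, and apply Lemma 3 to each part to get $S_1,\dots,S_t$. Define

$$\hat X=[\,Z,\ T\mathbf 1_{S_1},\dots,T\mathbf 1_{S_t}\,],\qquad T^2=c_1/a .$$

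Then $\|\hat X\|_{2,\infty}^2\le T^2+\kappa\rho^2<\alpha^2$ and $\|\hat X\|_F^2\le r\kappa+tc_1$. The $J\times J$ block of $\hat X\hat X^T-M^*$ is $-uu^T$, and all its other nonzero entries are unobserved. Hence the error is at least $1$, and $f(\hat X)=\frac14\|uu^T\|_\Omega^2=\frac14+o(1)$ by (5).

It remains to prove local minimality. For any $X$ and $j\in J$, let $D_j(X)=p^{-1}\sum_{i\in I,\,i\sim j}x_ix_i^T$. For $V\in\mathbb R^{J\times k}$ with rows $v_j$, let

$$q_X(V)=\sum_{j\in J}v_j^TD_j(X)v_j-\langle\mathcal H(uu^T),VV^T\rangle .$$

The matrix $M^*$ vanishes on $I\times J$. Dropping from $f$ the $I\times I$ block and the quartic part of the $J\times J$ block, both nonnegative, gives

$$f(X)-f(\hat X)\ge\tfrac12q_X(X_J),$$

where $X_J$ consists of the rows indexed by $J$. The form $q_X$ depends continuously on $X$, so it suffices to show that $q_{\hat X}$ is positive definite.

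Let $m_{js}\ge1$ be the number of neighbors of $j$ in $S_s$, capped at $\lceil ap\rceil$. In $D_j(\hat X)$, keep only the terms in (9) and $m_{js}$ terms from each $S_s$. Apply $(x+y)^2\ge(1-\eta)y^2-x^2/\eta$ to the latter terms. Since $t\lceil ap\rceil\kappa\rho^2/(\eta p)=o(1)$, we get

$$D_j(\hat X)\succeq\operatorname{diag}\Big((1+\beta/8)I_{r-1},\ \frac{(1-\eta)c_1m_{j1}}{ap},\dots,\frac{(1-\eta)c_1m_{jt}}{ap}\Big).$$

By (5), $\mathcal H(uu^T)\preceq uu^T+Cd^{-1/2}I$. The resulting lower bound on $q_{\hat X}$ is a sum over the columns of $V$, and it is positive definite on the first $r-1$ columns.

For column $r-1+s$, note that $d^{-1/2}=o(1/(ap))$. Its matrix is therefore at least $\Lambda-uu^T$, where $\Lambda$ is diagonal with $\Lambda_{jj}=(1-2\eta)c_1m_{js}/(ap)$. Lemma 3 and $u_j^2\le\rho^2$ give

$$u^T\Lambda^{-1}u\le\frac1{(1-2\eta)(1-\eta)c_1}+o\Big(\frac n{\log d}\Big)\cdot\rho^2\cdot C\log d<1 .$$

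Thus $\Lambda\succ uu^T$, as required. Finally, $R$ vanishes near $\hat X$ and at the factors of $M^*$, which proves the statement about (2). ∎

We now turn to Theorem 3. Fix $\eta\le1/4$ with $(1+3\eta)^4c\le1$, and work on the events of Lemmas 1 and 4. Let $X$ and $N$ satisfy the hypotheses of the theorem, and put $\theta=\nu+\|\nabla F_\alpha(X)\|_F\le2\delta$. Write

$$X=UA+Y,\quad U^TY=0,\qquad D=AA^T-\Sigma,\qquad K=YA^T .$$

Then $E=E_1+E_2+E_3$, where $E_1=UDU^T$, $E_2=UK^T+KU^T$ and $E_3=YY^T$. Also define

$$P=\langle\nabla R(X),X\rangle=\frac4{\alpha^2}\sum_i(\|x_i\|-\alpha)_+^3\|x_i\|,\qquad Q=\|K\|_F^2+\|YY^T\|_\Omega^2+P .$$

We first extract the consequences of the first-order condition.

**Lemma 5.** *For small $\delta$ and large $n$, we have $\|X\|_F\le C$, $P\le C$, and*

$$Q\le C\theta\|Y\|_F+o(1)\left(\|D\|_F^2+\|Y\|_F^2\right), \tag{10}$$

$$\|DA\|_F\le C(\theta+\sqrt Q)+o(1)\|D\|_F. \tag{11}$$

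*The constants do not depend on $\delta$.*

*Proof.* Call row $i$ *long* if $\|x_i\|\ge(1+\eta)\alpha$. For such a row, $\|x_i\|-\alpha\ge\eta\|x_i\|/(1+\eta)$. Therefore

$$\sum_{i\text{ long}}\|x_i\|^4\le C\alpha^2P,\qquad\sum_{i\text{ long}}\|x_i\|^2\le CP. \tag{12}$$

*Direction $X$.* We have

$$\langle\nabla F_\alpha(X),X\rangle=\|XX^T\|_\Omega^2-\langle M^*+N,XX^T\rangle_\Omega+P,$$

and $\|M^*\|_\Omega\le C$ by (5). It follows that

$$\tfrac12\|XX^T\|_\Omega^2+P\le C+2\delta\|X\|_F^2 .$$

Let $\bar X$ be $X$ with its long rows set to zero, so that $a\|\bar X\|_{2,\infty}^2\le4$. If $\|\bar X\|_F^2\ge8r$, then Lemma 4 applies, because $\|\bar X\bar X^T\|_F^2\ge\|\bar X\|_F^4/r$. It gives $\|\bar X\|_F^2\le C\|XX^T\|_\Omega$. In either case, (12) yields

$$\|X\|_F^2\le C(1+\|XX^T\|_\Omega^2+P)\le C(1+\delta\|X\|_F^2).$$

For small $\delta$, this bounds both $\|X\|_F$ and $P$.

*Direction $Y$.* We now have $\|x_i-y_i\|\le C\rho=o(\alpha)$. Together with (12), this gives

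$$\langle\nabla R(X),Y\rangle\ge P/2,\qquad\sum_i\|y_i\|^4\le C\alpha^2(\|Y\|_F^2+P).$$

The symmetric part of $YX^T$ is $\frac12E_2+E_3$, so

$$\langle\nabla f(X),Y\rangle=\tfrac12\|E_2\|_\Omega^2+\tfrac32\langle E_2,E_3\rangle_\Omega+\|E_3\|_\Omega^2+\langle E_1-N,YX^T\rangle_\Omega .$$

Since $U^TK=0$, (6) and (7) give $\|K\|_F^2\le\|E_2\|_\Omega^2\le3\|K\|_F^2$. Since $\langle E_2,E_3\rangle=0$, (4) and (8) give

$$|\langle E_2,E_3\rangle_\Omega|\le C\|W\|_2\,\rho\,\|Y\|_F\Big(\sum_i\|y_i\|^4\Big)^{1/2}\le o(1)(\|Y\|_F^2+P).$$

Since $E_1Y=0$, (5) bounds the last term in absolute value by $(o(1)\|D\|_F+C\nu)\|Y\|_F$. Combining these estimates with $\langle\nabla F_\alpha(X),Y\rangle\le\theta\|Y\|_F$ proves (10).

*Direction $UB$, where $\|B\|_F=1$.* By (5),

$$\langle E_1,UBX^T\rangle_\Omega=\langle DA,B\rangle+o(1)\|D\|_F.$$

By (7), $\|UBX^T\|_\Omega\le C$, so $E_2+E_3$ contributes at most $C\sqrt Q$ to $\langle\nabla F_\alpha(X),UB\rangle$. The noise contributes at most $C\nu$, and the penalty at most $(\rho/\alpha)P\le C\sqrt Q$. Maximizing over $B$ proves (11). ∎

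The argument now splits according to the smallest singular value of $A$. The second-order condition excludes the first case.

**Lemma 6.** *For small $\delta$ and large $n$, every singular value of $A$ is at least $1/2$.*

*Proof.* We write $\xi$ for quantities that can be made arbitrarily small by taking $\delta$ small and $n$ large. By Lemma 5, $Q\le\xi$ and $\|DA\|_F\le\xi$.

Let $A=\sum_\ell s_\ell w_\ell v_\ell^T$ be a singular value decomposition, and suppose that $\mathcal L=\{\ell:s_\ell<1/2\}$ is nonempty. We have

$$w_\ell^TDAv_\ell=s_\ell(s_\ell^2-w_\ell^T\Sigma w_\ell),\qquad\|K\|_F^2=\sum_\ell s_\ell^2\|Yv_\ell\|^2 .$$

Since $\Sigma\succeq I_r$, these identities give $s_\ell\le\xi$ for $\ell\in\mathcal L$, and $\|Yv_\ell\|\le\xi$ for $\ell\notin\mathcal L$.

For $\ell\in\mathcal L$, set $\omega=Uw_\ell$ and $x=Xv_\ell=s_\ell\omega+Yv_\ell$. We test the Hessian on $V=\omega v_\ell^T$. By (5)–(7),

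$$\langle E,\omega\omega^T\rangle_\Omega\le s_\ell^2-1+o(1),\qquad\tfrac12\|x\omega^T+\omega x^T\|_\Omega^2\le(1+\eta)\|x\|^2+s_\ell^2+o(1).$$

The Hessian of the $i$-th penalty term has norm at most $12\|x_i\|^2/\alpha^2$. Hence $\nabla^2R(X)[V,V]\le12(\rho/\alpha)^2\|X\|_F^2=o(1)$. The second-order condition now gives $(1+\eta)\|Yv_\ell\|^2\ge1-\xi$, and thus $\|Yv_\ell\|^2\ge1/(1+2\eta)$. Consequently,

$$\|Y\|_F^2\ge\tfrac23,\qquad\|YY^T\|_F^2\ge\sum_{\ell\in\mathcal L}\|Yv_\ell\|^4\ge\frac{\|Y\|_F^2-\xi}{1+2\eta}.$$

Let $\bar Y$ be obtained from $Y$ by setting to zero the rows where $X$ is long. Then $\|\bar Y\|_{2,\infty}\le(1+2\eta)\alpha$, and $\|Y-\bar Y\|_F\le\xi$ by (12). Therefore $\|\bar Y\|_F^2\ge1/2$ and

$$\frac{\|\bar Y\bar Y^T\|_F^2}{\|\bar Y\|_F^2}\ge\frac1{1+3\eta}\ge(1+\eta)(1+2\eta)^2c\ge(1+\eta)\,a\,\|\bar Y\|_{2,\infty}^2 .$$

Lemma 4 gives $Q\ge\|\bar Y\bar Y^T\|_\Omega^2\ge c_\eta/4$, which contradicts $Q\le\xi$. ∎

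**Proof of Theorem 3.** By Lemma 6, $\|Y\|_F\le2\|K\|_F\le2\sqrt Q$ and $\|D\|_F\le2\|DA\|_F$. Inequality (11) then gives $\|D\|_F\le C(\theta+\sqrt Q)$. Substituting into (10) yields

$$Q\le C\theta\sqrt Q+o(1)(\theta^2+Q),$$

so $\sqrt Q\le C\theta$. Hence $\|E\|_F\le\|D\|_F+2\|K\|_F+\|Y\|_F^2\le C\theta$. ∎

**Proof of Theorem 4.** Write $M^*=ZZ^T+uu^T$, where $u$ is a column of $U$ with eigenvalue $1$, and $Z$ consists of the other columns of $U\Sigma^{1/2}$.

Let $I$ be the first $\lceil n/\log d\rceil$ indices. W.h.p., at least a $\beta/2$ fraction of them have an unobserved diagonal entry. By Lemma 2, the entries in $I\times I$ determine an unobserved set $S\subset I$ of size $h=(1+o(1))a$. Set

$$y=h^{-1/2}\mathbf 1_S,\qquad\hat X=[Z,\ y].$$

Then $\|\hat X\|_{2,\infty}<\alpha$ and $\|U^Ty\|\le\rho\sqrt h=o(1)$. It follows that

$$\hat X^T\hat X\succeq(1-o(1))I_r,\qquad\|\hat X^Tu\|=o(1),\qquad\|E\|_F=\|yy^T-uu^T\|_F=\sqrt2-o(1).$$

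By (5), $\mathcal H(E)=-\mathcal H(uu^T)$ is within $o(1)$ of $-uu^T$ in spectral norm. This proves the gradient bound.

For the Hessian, let $\tilde u$ be $u$ with its entries in $I$ set to zero, so that $\|u-\tilde u\|=o(1)$. We claim that w.h.p., for all columns $g,g'$ of $\hat X$,

$$\|g\circ W(\tilde u\circ g')\|=o(1),\qquad\|\tilde u\circ W(g\circ g')\|=o(1). \tag{13}$$

The first norm is at most $C\alpha\|W\|_2\rho$. The second is at most $C\|W\|_2\rho^2$ unless $g=g'=y$. In that case, its $j$-th entry is $\tilde u_j(k_j/(ph)-1)$, where $k_j$ counts the neighbors of $j$ in $S$. For $j\notin I$, the variable $k_j$ is $\mathrm{Bin}(h,p)$ given $S$. The expected squared norm is therefore at most $1/(ph)=o(1)$, which proves (13).

Now let $\|V\|_F=1$, and put

$$w=V^Tu,\quad x=\hat X(\hat X^T\hat X)^{-1}w,\quad L=\hat XV^T+V\hat X^T,\quad B=\tilde ux^T+x\tilde u^T .$$

By (13), $\|(W\circ B)\hat X\|_F=o(1)$ uniformly in $V$. Using $\hat X^Tx=w$ and $\|x\|^2\le\|w\|^2+o(1)$, we obtain

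$$\langle L,B\rangle_\Omega=\langle L,B\rangle+o(1)=2\|w\|^2+o(1),\qquad\tfrac12\|B\|_\Omega^2=\tfrac12\|B\|_F^2+o(1)\le\|w\|^2+o(1).$$

Hence $\frac12\|L\|_\Omega^2\ge\langle L,B\rangle_\Omega-\frac12\|B\|_\Omega^2\ge\|w\|^2-o(1)$. The other term of the Hessian is $\langle\mathcal H(E),VV^T\rangle=-\|w\|^2+o(1)$, and the claim follows. ∎

## 4 Illustration

The mechanism is visible in two dimensions. Let $M^*=\operatorname{diag}(0,1)$, and leave only the $(1,1)$ entry unobserved. Up to scaling, the loss is

$$2x_1^2x_2^2+(x_2^2-1)^2=1+2(x_1^2-1)x_2^2+x_2^4 .$$

Every point $(T,0)$ with $T^2>1$ is a spurious local minimizer. The first coordinate costs nothing, but it makes any growth of the second one expensive. In Theorem 2, an unobserved set plays the role of the first coordinate.

As a concrete instance, divide the indices into two clusters of sizes $0.6n$ and $0.4n$. Let $M^*_{ij}=1$ within a cluster and $M^*_{ij}=0$ otherwise. This matrix is split, with $r=2$, $\mu=1.25$ and $\kappa=1.5$. The local minimizer of Theorem 2 predicts zero on the whole smaller cluster and fits every other observation exactly.

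For fixed parameters, the critical squared radius exceeds that of Theorem 1 by a factor of order $n/a$. For $n=10^6$ and $p=10^{-3},10^{-2},10^{-1}$, this ratio is about $72$, $546$ and $4576$. These values describe only the leading order, since some error terms in our proofs decay like a power of $1/\log(np)$.

## 5 Conclusion

We have shown that randomly sampled matrix completion can have spurious local minima when the row penalty is removed. The critical squared radius of the penalty is the smallest nonzero eigenvalue divided by the independence number of the sampling graph. This threshold for the strict saddle property is sharp for every incoherent ground truth of bounded rank and condition number.

Our exact spurious minimizers are not isolated and are constructed for split matrices. For other matrices, we obtain approximate second-order critical points. It remains open whether exact ones exist for a generic ground truth, and what the threshold is for rectangular matrices or growing rank.

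## Appendix A: Proof of Lemma 3

We use two tools. First, for $\gamma\in(0,1)$, Markov's inequality applied to $\gamma^{\mathrm{Bin}(m,p)}$ gives

$$\mathbb P(\mathrm{Bin}(m,p)\le x)\le\gamma^{-x}(1-p+\gamma p)^m\le\gamma^{-x}e^{-bm(1-\gamma/\beta)}. \tag{14}$$

Second, consider finitely many events determined by independent variables. Give an event $\mathcal E$ that depends on $\ell$ variables the weight $2^\ell\mathbb P(\mathcal E)$. If the events depending on each variable have total weight at most $1/2$, then with positive probability none occurs. This follows from the general Lovász local lemma (Alon and Spencer 2016, Lemma 5.1.1) with these weights. Indeed, the product of $1-\text{weight}$ over the events sharing a variable with $\mathcal E$ is at least $2^{-\ell}$.

*Step 1: an initial set.* Reveal the diagonal of $\Omega$. W.h.p., $I$ contains disjoint sets $I_1,I_2$ of size at least $\beta_1n$, where $\beta_1=\beta\beta'/4$, whose diagonal entries are unobserved. By Lemma 2, the entries inside $I_1$ determine an unobserved set $S_0\subset I_1$ of size $h=\lceil(1-\eta/2)a\rceil$.

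For $j\in J$, the number $k_j$ of neighbors in $S_0$ is $\mathrm{Bin}(h,p)$. By (8) and Chernoff's inequality, $\mathbb P(k_j<(1-\eta)ap)\le d^{-c'}$ for a constant $c'>0$. Thus w.h.p. only $o(n/\log d)$ indices have $k_j<(1-\eta)ap$.

Since $bh\ge1.9\log d$, choosing first $\gamma$ and then $\delta_0>0$ small in (14) gives $\mathbb P(k_j\le\delta_0\log d)\le d^{-1.7}$. Hence w.h.p.

$$J_0=\{j\in J:k_j\le\delta_0\log d\}\quad\text{satisfies}\quad|J_0|\le nd^{-1.6}.$$

If $d\ge n^{2/3}$, then $J_0$ is empty and $S=S_0$ works. From now on, assume $d<n^{2/3}$.

*Step 2: candidates for a repair.* Let $I_3\subset I_2$ consist of the indices with at most $2hp$ neighbors in $S_0$. W.h.p., $|I_3|\ge\beta_1n/2$. The sets $S_0,J_0,I_3$ do not depend on the entries in $I_2\times J$. For any fixed $\zeta>0$, the following hold w.h.p.

1. Every index has at most $2d$ neighbors, and every $j\in J$ has at least $\beta_1d/4$ neighbors in $I_3$.
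2. Any $i\in I_2$ and $j\in J$ have at most six common neighbors in $S_0$.
3. For every $i\in S_0\cup I_3$, at most $\zeta\beta_1d/4$ observed pairs join $J_0$ to the neighbors of $i$ in $I_3$.

Property 1 follows from Chernoff's inequality. Property 2 fails with probability at most $n^2(hp^2)^7=o(1)$.

For property 3, condition on all entries outside $I_2\times J$, assuming that the degrees inside $I$ are at most $2d$. The count is then binomial with mean at most $2d|J_0|p\le2d^{0.4}$. It exceeds $\zeta\beta_1d/4$ with probability at most $(Cd^{-0.6})^{\zeta\beta_1d/4}\le n^{-2}$, and a union bound applies.

*Step 3: the repair.* Fix $\Omega$ with these properties. For each $j\in J_0$, independently choose a uniformly random neighbor $v_j\in I_3$. Properties 1 and 3 give

$$\sum_{j\in J_0}\mathbb P(v_j\sim i)\le\zeta\qquad\text{for all }i\in S_0\cup I_3. \tag{15}$$

Let $L=\lfloor\delta_0\log d/6\rfloor$. For each $\ell\in J\setminus J_0$, fix a set $T_\ell$ of $6L$ of its neighbors in $S_0$. We avoid two kinds of events.

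The first kind is $\{v_j\sim v_{j'}\}$ for $j\ne j'$. By (15), the events of this kind that involve $v_j$ have total weight at most $4\zeta$.

The second kind is indexed by $\ell$ and an $L$-element subset of $J_0$. It states that $v_j$ has a neighbor in $T_\ell$ for every $j$ in the subset. Let $\pi_{\ell j}$ be the probability that $v_j$ has a neighbor in $T_\ell$. Then $\sum_j\pi_{\ell j}\le6L\zeta$ by (15), and $\sum_\ell\pi_{\ell j}\le4d^2$ by property 1. The events of this kind that involve $v_j$ therefore have total weight at most

$$2^L\cdot4d^2\cdot\frac{(6L\zeta)^{L-1}}{(L-1)!}\le8d^2(24e\zeta)^{L-1}.$$

For $\zeta$ small in terms of $\delta_0$, the two totals sum to at most $1/2$. Hence some choice of the $v_j$ avoids all these events.

Form $S$ by deleting from $S_0$ all neighbors of the $v_j$ and then adding the $v_j$. This set is unobserved, and $|S|\le h+|J_0|\le a$. Each $j\in J_0$ has the neighbor $v_j$. Each $\ell\in J\setminus J_0$ loses at most $6(L-1)$ elements of $T_\ell$ by property 2, so it keeps a neighbor. Finally, at most $2hp|J_0|$ elements were deleted. At most $4dhp|J_0|=o(n/\log d)$ indices therefore lose any neighbor. ∎

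## Appendix B: Proof of Lemma 4

*Step 1: rows of equal length.* We claim that there is $c'>0$ such that the following holds w.h.p. For every nonempty set $S$, of size $s$, and all unit vectors $e_i\in\mathbb R^r$ ($i\in S$),

$$\Gamma:=\sum_{i,j\in S}\langle e_i,e_j\rangle^2\ge(1+\eta/2)as\quad\Longrightarrow\quad\sum_{\substack{i<j\text{ in }S\\ i\sim j}}\langle e_i,e_j\rangle^2\ge c'ps^2. \tag{16}$$

Note that $s^2/r\le\Gamma\le s^2$, so the hypothesis forces $s\ge a$.

Fix a finite $\tau$-net of the unit sphere, and round each $e_i$ to a net point $e_i'$. Call a pair $i<j$ *active* if $|\langle e_i',e_j'\rangle|\ge3\tau$. Active pairs satisfy $|\langle e_i,e_j\rangle|\ge\tau$, and the other pairs satisfy $|\langle e_i,e_j\rangle|\le5\tau$. The number $m$ of active pairs thus obeys

$$2m\ge\Gamma-25\tau^2s^2-s\ge(1-25r\tau^2-1/a)\Gamma .$$

For a small constant $\tau$ and large $n$, this gives

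$$2m\ge(1+\eta/4)as,\qquad m\ge s^2/(4r).$$

Fix $S$ and net points satisfying these two bounds. By (14) and $ab=2\log d$, the probability that at most $\gamma pm$ active pairs are observed is at most

$$\exp\Big(-bm\big(1-\gamma/\beta-\gamma\log(1/\gamma)\big)\Big)\le d^{-(1+\eta/8)s},$$

provided that $\gamma$ is a small constant. There are at most $(Cn/s)^s\le(Cd)^s$ choices of $S$ and the net points. Since $\sum_{s\ge a}(Cd^{-\eta/8})^s=o(1)$, the union bound proves (16) with $c'=\gamma\tau^2/(4r)$.

*Step 2: general rows.* We use a Maurey-type sampling argument. Fix $\Omega$ satisfying (16). Let $Y\ne0$ satisfy the hypothesis of the lemma, scaled so that $\|Y\|_{2,\infty}=1$. Put

$$M=\|Y\|_F^2,\qquad s_0=\frac{(1+\eta)aM^2}{\|YY^T\|_F^2}.$$

Then $a\le s_0\le2ra$, and $s_0\le M$ by hypothesis.

Include each $i$ in a random set $S$ independently with probability $s_0\|y_i\|^2/M\le1$. Let $e_i=y_i/\|y_i\|$ for the nonzero rows, and let $G=\sum_{i\in S}e_ie_i^T$. We have

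$$\mathbb E|S|=s_0,\quad\operatorname{Var}|S|\le s_0,\quad\|\mathbb EG\|_F^2=(1+\eta)as_0,\quad\mathbb E\|G-\mathbb EG\|_F^2\le s_0 .$$

By Chebyshev's inequality, with probability at least $1/2$ both $|S|$ and $G$ lie within $2\sqrt{s_0}$ of their means. Since $a\to\infty$, on this event $|S|\ge s_0/2$ and $\Gamma=\|G\|_F^2\ge(1+\eta/2)a|S|$. Taking expectations in (16) gives

$$\frac{s_0^2}{M^2}\cdot\frac p2\,\|YY^T\|_\Omega^2\ \ge\ \mathbb E\sum_{\substack{i<j\text{ in }S\\ i\sim j}}\langle e_i,e_j\rangle^2\ \ge\ \frac{c'ps_0^2}8 .$$

Thus $\|YY^T\|_\Omega^2\ge(c'/4)\|Y\|_F^4$. ∎
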